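\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand*\Z{\mathbb{Z}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\A{\mathcal{A}}
\newcommand*\Lay{\mathscr{S}}
\newcommand*\tp{\mathsf{T}}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Layers and cohomology of elliptic arrangements]{A short proof that the layers of an elliptic arrangement determine its cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pagaria's theorem that the rational cohomology ring of the complement of an elliptic arrangement is determined by the poset of layers and the ambient dimension.
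Differentiating one determinant recovers the linear parts of the equations from the poset, up to signs and a rational change of basis.
This change of basis is then seen to act directly on the Bibby--Dupont model.
\end{abstract}

\maketitle

\section*{Introduction}

An elliptic arrangement is a finite set of divisors in a power $E^n$ of an elliptic curve, each cut out by a linear equation with integer coefficients.
Pagaria \cite[Theorem 1.2]{Pag18} showed that the rational cohomology ring of the complement is determined by $n$ and by the poset of layers.
We reprove this theorem without assuming the arrangement to be central, essential or unimodular.

The starting point, here as in \cite{Pag18}, is the model of Bibby \cite{Bib16} and Dupont \cite{Dup15}.
It exists for hypersurface arrangements in any smooth projective variety, and in that generality the poset does not determine it.
The original proof goes on in two steps.
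The first is a presentation of the model by generators and four families of relations, justified by a dimension count with no-broken-circuit sets.
(A presentation in the unimodular case is in \cite{Bib16}, and one for more general abelian arrangements was recently given by Bibby and Ramsey \cite{BR26}.)
The second is a uniqueness theorem for representations of arithmetic matroids, quoted from \cite{Pag17}.
That theorem relies on an argument of Lenz \cite{Len17}, adapted from Brylawski and Lucas \cite{BL76}, which normalizes signs on a spanning forest of a bipartite graph and propagates them by induction on the length of cycles.

Our proof omits the first step altogether and replaces the second by the rules for differentiating the determinant and the inverse of a matrix.
The determinant we use is the configuration polynomial of \cite{BEK06}.
The method is adapted from the study of matrices with equal principal minors, where the symmetric case is a theorem of Engel and Schneider \cite{ES80}.
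In that setting the inverse of a matrix with indeterminates was used by Hartfiel and Loewy \cite{HL84}, and counterparts of our identities \eqref{eq:derivatives} were used by Al Ahmadieh and Vinzant \cite[Theorem 3.1]{AV22} and by Al Ahmadieh \cite{AlA23}.

Section \ref{sec:arr} fixes the notation and recalls the model, which is the only input beyond textbook material.
Section \ref{sec:inv} contains two elementary lemmas and the proof of the theorem.

\section{Elliptic arrangements}\label{sec:arr}

\subsection{Definitions}
Let $E$ be a complex elliptic curve with origin $O$.
Cohomology is always taken with rational coefficients.
A vector $a=(m_1,\dots,m_n)\in\Z^n$ gives the homomorphism
\[\pi_a\colon E^n\to E,\qquad (P_1,\dots,P_n)\mapsto m_1P_1+\dots+m_nP_n.\]
An \textit{elliptic arrangement} is a finite set $\A=\{D_1,\dots,D_l\}$ of connected divisors $D_i=\pi_{a_i}^{-1}(Q_i)$, with $a_i\in\Z^n$ primitive and $Q_i\in E$.
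Its \textit{complement} is $M(\A)=E^n\setminus\bigcup_i D_i$, and the matrix $N$ with columns $a_1,\dots,a_l$ is a \textit{defining matrix}.
For $I\subseteq\{1,\dots,l\}$ we put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=E^n$, and we write $N_I$ for the submatrix with columns in $I$.

The connected components of the sets $D_I$ are the \textit{layers}.
Ordered by reverse inclusion and ranked by complex codimension, they form the graded poset $\Lay(\A)$, whose atoms are the $D_i$.
Every layer $W$ is a component of $D_{I(W)}$, where $I(W)=\{i\mid D_i\supseteq W\}$.
An intersection of layers is open and closed in some $D_I$, so its components are layers.
Consequently,
\begin{equation}\label{eq:joins}
\parbox{0.8\textwidth}{\textit{the components of an intersection of layers are the minimal upper bounds of these layers in $\Lay(\A)$.}}
\end{equation}

Choose a basis $x,y$ of $H^1(E)$ whose product is the class of a point.
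By the K\"unneth formula, $H^\bullet(E^n)$ is the exterior algebra on $\Q^n\otimes H^1(E)$, with $\pi_a^*h=a\otimes h$ for $h\in H^1(E)$.
Since $D_i$ is a fibre of the submersion $\pi_{a_i}$, its class is
\begin{equation}\label{eq:class}
[D_i]=(a_i\otimes x)(a_i\otimes y).
\end{equation}

\subsection{The model of Bibby and Dupont}\label{subsec:model}
For a layer $W$, the interval $[E^n,W]$ of $\Lay(\A)$ is the intersection lattice of the hyperplanes tangent to the $D_i$, $i\in I(W)$, at a point of $W$.
Let $\OS(W)$ be the rational Orlik--Solomon algebra of this lattice \cite[Chapter 3]{OT92}.
It has generators $e_i$, $i\in I(W)$, and a derivation $\delta$ with $\delta e_i=1$.
If $R_W$ denotes its part of degree $\rk W$, then $\OS(W)=\bigoplus_{L\leq W}R_L$.
When $W$ covers $L$, written $L\lessdot W$, let $\delta_L\colon R_W\to R_L$ be the corresponding component of $\delta$, and let $G_{W,L}\colon H^p(W)\to H^{p+2}(L)$ be the Gysin map of the inclusion $W\subset L$.

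The model is the vector space
\[B(\A)=\bigoplus_{W\in\Lay(\A)}H^\bullet(W)\otimes R_W,\]
where $H^p(W)\otimes R_W$ has bidegree $(p,\rk W)$.
For $\alpha_k\otimes\omega_k\in H^{p_k}(W_k)\otimes R_{W_k}$ and $\alpha\otimes\omega\in H^p(W)\otimes R_W$, its product and differential are
\begin{align}
(\alpha_1\otimes\omega_1)(\alpha_2\otimes\omega_2)
&=(-1)^{p_2\rk W_1}\sum_{Z}(\alpha_1|_Z\cdot\alpha_2|_Z)\otimes\omega_1\omega_2,\label{eq:product}\\
\dd(\alpha\otimes\omega)
&=(-1)^p\sum_{L\lessdot W}G_{W,L}(\alpha)\otimes\delta_L\omega.\label{eq:differential}
\end{align}
In \eqref{eq:product}, $Z$ runs over the components of $W_1\cap W_2$ of rank $\rk W_1+\rk W_2$, and $\omega_1\omega_2$ is computed in $\OS(Z)$.
Sign conventions vary in the literature; the signs depend only on the bidegrees and play no role below.

\begin{thm}[{\cite[Theorem 3.3]{Bib16}, \cite[Theorem 1.2]{Dup15}}]\label{thm:model}
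With the total grading, $(B(\A),\dd)$ is a differential graded algebra, and its cohomology is isomorphic to $H^\bullet(M(\A))$ as a graded $\Q$-algebra.
\end{thm}

The poset determines the spaces $R_W$, their products, the maps $\delta_L$ and, by \eqref{eq:joins}, the ranges of the two sums.
What is left to compare are the rings $H^\bullet(W)$ together with their restriction and Gysin maps.

\section{Combinatorial invariance}\label{sec:inv}

\begin{thm}[Pagaria]\label{thm:main}
Let $E,E'$ be complex elliptic curves, and let $\A$ and $\A'$ be elliptic arrangements in $E^n$ and $(E')^n$ with isomorphic graded posets of layers.
Then $B(\A)\simeq B(\A')$ as differential bigraded algebras.
In particular,
\[H^\bullet(M(\A);\Q)\simeq H^\bullet(M(\A');\Q)\]
as graded algebras.
\end{thm}

\subsection{Squares of maximal minors}
The statement of the first lemma is essentially that of \cite[Section 3]{Pag17}; here is a direct proof.

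\begin{lemma}\label{lemma:minors}
Let $N,N'$ be rational $r\times l$ matrices of rank $r$, with non-zero columns $a_i$ and $a_i'$.
If $(\det N_I)^2=(\det N'_I)^2$ whenever $|I|=r$, then there is $g\in\GL(r;\Q)$ such that $ga_i=\pm a_i'$ for every $i$.
\end{lemma}

\begin{proof}
Over the field $\Q(t_1,\dots,t_l)$ consider the symmetric matrix $S=\sum_i t_ia_ia_i^\tp$.
By the Cauchy--Binet formula,
\[\det S=\sum_{|I|=r}(\det N_I)^2\prod_{i\in I}t_i\neq0.\]
Put $K=N^\tp S^{-1}N$, so that $K_{ij}=a_i^\tp S^{-1}a_j$.
Define $S'$ and $K'$ from $N'$ in the same way; the hypothesis says that $\det S=\det S'$.
With $\partial_j=\partial/\partial t_j$ we have $\partial_jS=a_ja_j^\tp$, so the rules $\partial_j\det S=\det S\cdot\tr(S^{-1}\partial_jS)$ and $\partial_j(S^{-1})=-S^{-1}(\partial_jS)S^{-1}$ give
\begin{equation}\label{eq:derivatives}
K_{jj}=\frac{\partial_j\det S}{\det S},\qquad K_{ij}K_{jk}=-\partial_jK_{ik},
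\end{equation}
and likewise for $K'$.
By the first identity $K$ and $K'$ have the same diagonal.
By the second, with $k=i$, we then get $K_{ij}=\pm K'_{ij}$ for all $i,j$.

Write $i\sim j$ if $K_{ij}\neq0$.
This relation is symmetric, it is reflexive because $S$ is positive definite at $t=(1,\dots,1)$, and it is transitive by the second identity.
In each class pick a representative $i$, and for the other members $j$ of the class replace $a'_j$ by $-a'_j$ where necessary, so that $K_{ij}=K'_{ij}$ for all $j\sim i$.
This does not affect $S'$.
For $j,k\sim i$ we obtain
\[K_{jk}=-\frac{\partial_jK_{ik}}{K_{ij}}=-\frac{\partial_jK'_{ik}}{K'_{ij}}=K'_{jk},\]
while $K_{jk}=0=K'_{jk}$ if $j\not\sim k$.
Hence $K=K'$.

At $t=(1,\dots,1)$ the matrix $K$ becomes $N^\tp(NN^\tp)^{-1}N$, whose kernel is $\ker N$.
So the surjections $N,N'\colon\Q^l\to\Q^r$ now have the same kernel, and $N'=gN$ for some $g\in\GL(r;\Q)$.
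\end{proof}

\subsection{The cohomology of the layers}
The second lemma collects standard facts about subtori.
Part (\ref{it:ring}) is also used in the proof of \cite[Theorem 4.1]{Bib16}.

\begin{lemma}\label{lemma:layers}
Let $\A$ be an elliptic arrangement with defining matrix $N$ of rank $r$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{it:count}
The largest rank of a layer is $r$.
If $N$ consists of an $r\times l$ matrix $\bar N$ followed by zero rows, and $|I|=r$, then $(\det\bar N_I)^2$ is the number of components of $D_I$ of rank $r$.
\item\label{it:ring}
For every layer $W$ the restriction $H^\bullet(E^n)\to H^\bullet(W)$ is surjective.
Its kernel is the ideal generated by $a_i\otimes x$ and $a_i\otimes y$ for $i\in I(W)$.
\item\label{it:gysin}
Let $L\lessdot W$ and $i\in I(W)\setminus I(L)$, and let $c$ be the number of components of $L\cap D_i$.
Then
\[G_{W,L}(\alpha|_W)=\frac1c\,\bigl(\alpha\cdot[D_i]\bigr)\big|_L\qquad\text{for all }\alpha\in H^\bullet(E^n).\]
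\end{enumerate}
\end{lemma}

\begin{proof}
For any $I$, the set $D_I$ is a fibre of $(\pi_{a_i})_{i\in I}\colon E^n\to E^{I}$.
Let $q=\rk N_I$.
By the Smith normal form, invertible integral changes of coordinates in the source and the target turn this map into
\[(P_1,\dots,P_n)\mapsto(d_1P_1,\dots,d_qP_q,O,\dots,O),\qquad d_1,\dots,d_q>0.\]
Thus $D_I$ is either empty or a disjoint union of $(d_1\cdots d_q)^2$ translates of $\{O\}^q\times E^{n-q}$, and it is not empty when $q=|I|$.

This proves (\ref{it:count}): for $|I|=r$, either $q=r$ and $d_1\cdots d_r=|\det\bar N_I|$, or $q<r$ and both numbers in the statement vanish.
For (\ref{it:ring}) take $I=I(W)$.
In the new coordinates $W=\{\mathrm{pt}\}\times E^{n-q}$ and the $a_i$, $i\in I$, span $\Q^q\times\{0\}$, so the K\"unneth formula applies.

In (\ref{it:gysin}), the map $\pi_{a_i}|_L$ is non-constant and is a homomorphism up to translations.
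It is therefore a submersion, and $D_i$ meets $L$ transversally.
By dimension, $W$ is one of the $c$ components of $L\cap D_i$.
These are components of $D_{I(L)\cup\{i\}}$, so they differ by translations of the connected torus $L$ and have the same class in $H^2(L)$.
Hence $[D_i]|_L=c\,G_{W,L}(1)$.
We conclude by the projection formula $G_{W,L}(\alpha|_W)=\alpha|_L\cdot G_{W,L}(1)$.
\end{proof}

\subsection{The isomorphism of models}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Primes denote the objects attached to $\A'$.
Let $W\mapsto W'$ be an isomorphism of the graded posets, and number the divisors so that $D_i\mapsto D_i'$.
Then $I(W)=I(W')$ and $R_W=R_{W'}$.

By Lemma \ref{lemma:layers}(\ref{it:count}), $N$ and $N'$ have the same rank $r$.
After an invertible integral change of coordinates in each of $E^n$ and $(E')^n$, their last $n-r$ rows vanish.
By Lemma \ref{lemma:layers}(\ref{it:count}) and \eqref{eq:joins}, the remaining $r\times l$ matrices have the same squared maximal minors.
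Extending the matrix of Lemma \ref{lemma:minors} by an identity block, we get $g\in\GL(n;\Q)$ with $ga_i=\pm a_i'$ for all $i$.
Define an isomorphism of exterior algebras
\[\varphi\colon H^\bullet(E^n)\to H^\bullet((E')^n),\qquad
v\otimes x\mapsto gv\otimes x',\quad v\otimes y\mapsto gv\otimes y'.\]
By \eqref{eq:class} we have $\varphi[D_i]=[D_i']$, since the sign of $a_i'$ occurs twice.

By Lemma \ref{lemma:layers}(\ref{it:ring}), $\varphi$ descends to isomorphisms of graded algebras
\[\varphi_W\colon H^\bullet(W)\to H^\bullet(W'),\qquad\alpha|_W\mapsto\varphi(\alpha)|_{W'},\]
and this formula shows that they commute with restrictions.
They also commute with Gysin maps.
Indeed, let $L\lessdot W$.
There is some $i\in I(W)\setminus I(L)$, because $W\subsetneq L$ cannot be components of the same $D_I$.
By \eqref{eq:joins}, $L\cap D_i$ and $L'\cap D_i'$ have the same number $c$ of components, so Lemma \ref{lemma:layers}(\ref{it:gysin}) gives
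\[\varphi_L\bigl(G_{W,L}(\alpha|_W)\bigr)=\frac1c\,\bigl(\varphi(\alpha)\cdot[D_i']\bigr)\big|_{L'}=G_{W',L'}\bigl(\varphi_W(\alpha|_W)\bigr).\]
Therefore the bigraded linear isomorphism
\[\bigoplus_W\varphi_W\otimes\id_{R_W}\colon B(\A)\to B(\A')\]
respects the product \eqref{eq:product} and the differential \eqref{eq:differential}.
The statement on cohomology follows from Theorem \ref{thm:model}.
\end{proof}

\begin{example}
We take a pair of matrices from the family considered in the introduction of \cite{Len17}.
For $k=1,2$, let $\A_k$ consist of the curves $D_1=\{P_1=O\}$ and $D_2=\{kP_1+5P_2=O\}$ in $E^2$.
Both posets have a minimum, two atoms, and $25$ points lying above both atoms.
Here one can take $g=\left(\begin{smallmatrix}1&1/5\\0&1\end{smallmatrix}\right)$.
This matrix is not integral, so $\varphi$ is not induced by a map of $E^2$.
The restriction of $[D_2]$ to $D_1$ is $25$ times the class of a point, in agreement with $c=25$.
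\end{example}

\begin{remark}
The factor $1/c$ is absent from the formula for the differential printed in \cite[Section 1.3]{Pag18}.
The example shows that it is needed for non-unimodular arrangements.
As $c$ can be read from the poset, the theorem is unaffected.
\end{remark}

\begin{remark}
The algebra $B(\A)$ is also a model of $M(\A)$ in the sense of rational homotopy theory \cite[Section 1.1]{Dup15}.
So the isomorphism of models also gives the combinatorial invariance of $k$-formality noted at the end of \cite{Pag18}.
\end{remark}

\end{document}
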